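\documentclass[twocolumn,amsmath,amssymb]{revtex4}

\begin{document}

\title{Cavity-controlled collective scattering into arbitrary momentum states}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study theoretically which momentum states of a Bose-Einstein condensate can be selected by collective scattering into a ring cavity. For weak pumping and large atom number $N$, we determine the states that are accessible when the cavity acts as a frequency filter. At the linewidth and pump angle used in experiment, they exclude an infinite wedge of the momentum lattice. We then show that pump pulses spaced by half the Talbot time of one recoil direction remove the exponential gain in that direction, while the other direction keeps scattering. Two such pulse trains bring the condensate into any prescribed forward-scattered state, for any cavity linewidth and almost every pump angle. With quantum fluctuations included, the fraction of atoms missing the target is at most $N^{\beta-1}$ up to logarithms, with an explicit exponent $\beta<1/2$ that is optimal for each train.
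\end{abstract}

\maketitle

A Bose-Einstein condensate (BEC) illuminated by off-resonant light is unstable against collective scattering \cite{Inouye99}. The recoiling atoms form a density grating that stimulates further scattering, and under weak pumping the condensate climbs a ladder of momentum states step by step \cite{Piovella01}. Unlike Bragg diffraction, the process needs only one laser beam. However, each step starts from quantum noise, and several recoil directions are amplified at once, so it is not obvious that one can choose where the atoms end up.

Bux \emph{et al.} \cite{Bux11} showed that, in a ring cavity with a linewidth near the recoil frequency, the pump detuning controls how the atoms spread over a two-dimensional momentum lattice. They proposed using the cavity as a filter to populate selected states, and left a full quantum treatment open. Mean-field models followed \cite{Piovella11,Bux13}, and their numerical solutions suggested that states can be populated on demand by tuning the pump \cite{Piovella11}. With a narrower standing-wave cavity, Ke{\ss}ler \emph{et al.} moved a whole condensate in steps along the pump axis \cite{Kessler14}. Two-frequency pumps can enhance particular transitions \cite{Yang08,Cola09}. Analytic large-$N$ results exist for a single superradiant step \cite{Malz22} and for competing decays out of one level \cite{Mok24}, where a ratio of rates turns into a power of $N$. To our knowledge, it has remained unknown which lattice states can be selected, and with what error.

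In this Letter we answer both questions for weak pumping. We find the region of the lattice accessible by filtering and show that it can exclude infinitely many states. We then give a pulse sequence that reaches every state and does not require the cavity to resolve the recoil. Its timing is borrowed from stroboscopic back-action evasion \cite{Thorne78,Vasilakis15,Brunelli20} and the temporal Talbot effect \cite{Deng99}. Here it serves to hold one recoil direction still while the other is amplified.

We consider the geometry of Ref.~\cite{Bux11}. A pump wave $\mathbf{k}_i$ hits $N$ atoms at rest, under an angle $0<\alpha<90^\circ$ from the normal to the cavity axis. Scattering into the cavity modes $\pm\mathbf{k}_r$ transfers the recoils $\mathbf{q}_\pm=\mathbf{k}_i\mp\mathbf{k}_r$ (we set $\hbar=1$), which are orthogonal \cite{Piovella11}. The state $(m,n)$ with momentum $m\mathbf{q}_++n\mathbf{q}_-$ therefore has the energy $m^2\omega_++n^2\omega_-$, where $\omega_\pm=\omega_{rec}(1\mp\sin\alpha)/2$ and $\omega_{rec}$ is the maximum recoil shift. In the frame of the cavity resonance,
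\begin{align}\label{Eq_model}
H&=\sum_{\sigma=\pm}\Big[\omega_\sigma\sum_{\nu=1}^Np_{\sigma\nu}^2+\big(g(t)a_\sigma^\dagger B_\sigma+\text{h.c.}\big)\Big]~,\nonumber\\
\dot\rho&=-i[H,\rho]+2\kappa\sum_{\sigma=\pm}\mathcal{D}[a_\sigma]\rho~.
\end{align}
Here $B_\sigma=\sum_\nu e^{ix_{\sigma\nu}}$ with $x_{\sigma\nu}=\mathbf{q}_\sigma\cdot\mathbf{r}_\nu$, the integers $p_{\sigma\nu}$ are the conjugate momenta, $g(t)$ is proportional to the pump amplitude, and $\mathcal{D}[a]\rho=a\rho a^\dagger-\frac12\{a^\dagger a,\rho\}$. This is the Hamiltonian of Ref.~\cite{Piovella11} without photon exchange between the two cavity modes, a term also dropped in the numerical work there. At fixed $g$, that term vanishes for large detuning from the atomic resonance. We also neglect the trap, collisions and scattering into free space. All results refer to this model with an initially empty cavity.

The two terms $\sigma=\pm$ act on different coordinates and different modes. Since the initial state is a product, $\rho=\rho_+\otimes\rho_-$ at all times. We call the factors \emph{channels}. Each describes $N$ bosons on a one-dimensional ladder. Let $W_+$ and $W_-$ be the mean numbers of atoms with $p_+\neq m$ and $p_-\neq n$. The mean fraction of atoms in the target $(m,n)$ is then
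\begin{equation}\label{Eq_F}
F=(1-W_+/N)(1-W_-/N)~.
\end{equation}
The difficulty is that both channels see the same pump.

We write $\ell=\ln N$, and $X\lesssim Y$ if $X/Y$ is bounded for large $N$ by a constant times a fixed power of $\ell$. Both may depend on the target and on $\kappa$, $\omega_\pm$. We also define
\begin{align}
R(\eta)&=\big(\sqrt{1+\eta^2}-\eta\big)^2~,\nonumber\\
b(\eta)&=\frac{R(\eta)}{1+R(\eta)}=\frac12\Big(1-\frac{\eta}{\sqrt{1+\eta^2}}\Big)~.
\end{align}
Our main result is the following.

(A) \emph{Let $\sin\alpha$ be irrational. For every $\kappa>0$, every target $(m,n)$ with $m,n\geq0$ and every $N$, there is a predetermined sequence of pump pulses such that}
\begin{align}\label{Eq_main}
1-F&\lesssim N^{\beta-1}~,\qquad\beta=\max_\pm b(\eta_\pm)<\tfrac12~,\nonumber\\
\eta_\pm&=\frac{|\sin(\pi\omega_\pm/\omega_\mp)|}{\sinh(\pi\kappa/\omega_\mp)}~.
\end{align}
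Some condition on the angle is needed. At $\alpha=0$ the channels are identical, and $F\leq1/4$ for $m\neq n$.

We first reduce the dynamics of one channel under weak pumping, and drop the index $\sigma$. Let $N_j$ count the atoms with $p=j$, and let $J_j$ be the collective operator moving an atom from $j$ to $j+1$, so that $J_j^\dagger J_j=N_j(N_{j+1}+1)$. In the interaction picture,
\begin{equation}\label{Eq_B}
B(t)=\sum\nolimits_jJ_je^{i(2j+1)\omega t}~,\qquad\|B(t)\|\leq N~.
\end{equation}
Consider a pump \emph{packet} of finite length and amplitude $\propto\varepsilon$, followed by a dark interval in which the cavity empties. The cavity is a Gaussian bath with correlation function $e^{-\kappa|t-t'|}$. By Wick's theorem \cite{Feynman63}, the exact map on the atoms is the time-ordered exponential of
\begin{equation}\label{Eq_G}
\mathcal{G}\rho=\int_{t>t'}\!g^*(t)g(t')e^{-\kappa(t-t')}[B(t')\rho,B^\dagger(t)]+\text{h.c.}
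\end{equation}
As $B$ is bounded, this map equals $1+\mathcal{G}+O(\varepsilon^4)$ in trace norm.

We repeat the packet $K$ times with period $T_0$, and let $K\to\infty$ at fixed $N$ and $K\varepsilon^2$. A term of $\mathcal{G}$ containing $J_j$ and $J_{j'}^\dagger$ acquires the phase $2(j-j')\omega T_0$ per repetition. If $\omega T_0/\pi$ is irrational, only $j=j'$ survives, by the usual averaging argument \cite{Davies74}. Indeed, within blocks of $K_0$ packets we may replace products by sums, at a total cost $O(K_0/K)$. The block average of $\mathcal{G}$ converges for $K_0\to\infty$ on states with finitely many occupied momenta. Being bounded, it converges uniformly on compact sets of states. These include the limiting trajectory with all its freely evolved copies, because the kinetic energy is discrete.

The averaged generator is $\sum_j\Gamma_j\mathcal{D}[J_j]$ plus a Hamiltonian that depends only on the $N_j$, with
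\begin{equation}\label{Eq_Gamma}
\Gamma_j=\int\frac{d\Omega}{2\pi}\,\frac{2\kappa\,|\hat g(\Omega)|^2}{\kappa^2+[\Omega-(2j+1)\omega]^2}
\end{equation}
and $\hat g(\Omega)=\int g(t)e^{i\Omega t}dt$. Whatever the initial coherences, the populations thus follow a Markov process,
\begin{equation}\label{Eq_rate}
j\to j+1\quad\text{at the rate}\quad\gamma_jN_j(N_{j+1}+1)/N~.
\end{equation}
The role of time is played by a dimensionless pump dose $u$, with $\gamma_j\,du=N\Gamma_j$ per packet. This is a totally asymmetric inclusion process \cite{Cao14,Garbe24}. In contrast to the rate equation of Ref.~\cite{Bux11}, it retains fluctuations, and $N_j$ counts a whole row of the lattice, since all atoms in a row emit at the same frequency.

By \emph{filtering} we mean a finite sequence of pump stages of arbitrary spectra in which \emph{both} channels obey Eq.~(\ref{Eq_rate}). A weak monochromatic pump is included as the limit of long packets. Solving a quadratic equation shows that the ratio of two Lorentzians of half width $\kappa$, centered $\Delta$ apart, takes exactly the values between $R(|\Delta|/2\kappa)$ and its inverse. By Eq.~(\ref{Eq_Gamma}), the same bounds hold for every spectrum. In particular, $r_{jl}\leq\gamma^-_l/\gamma^+_j\leq1/r_{jl}$ with
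\begin{equation}\label{Eq_rjl}
r_{jl}=R\big(|(2j+1)\omega_+-(2l+1)\omega_-|/2\kappa\big)~.
\end{equation}
Divide a plane with coordinates $(\tau_+,\tau_-)$ into cells $Q_{jl}=[j,j+1]\times[l,l+1]$. Draw two broken lines from the origin, whose slopes $d\tau_-/d\tau_+$ in $Q_{jl}$ are $r_{jl}$ and $1/r_{jl}$, and let $\mathcal{A}$ be the closed region between them. The next two results describe the limits of filtering and of Eq.~(\ref{Eq_main}).

(B) \emph{If the interior of $Q_{mn}$ meets $\mathcal{A}$, a sequence of pump detunings gives $F\to1$ as $N\to\infty$. If $Q_{mn}$ does not meet $\mathcal{A}$, filtering gives $F\to0$ for all pump spectra. For $2\kappa\tan\alpha>\omega_{rec}$, this excludes every state with $m\omega_+>(n+1)\omega_-$.}

(C) \emph{Let a channel obey Eq.~(\ref{Eq_rate}), starting with at most a fixed power of $\ell$ atoms outside $p=0$. With probability tending to one, at least $N^{b(\eta)-o(1)}$ atoms are at all times outside a given target $m\geq1$. Here $\eta=\omega/\kappa$ for an arbitrary spectrum, and $\eta=\eta_\pm$ for pulses on the time grids used in (A), whatever their amplitudes and phases.}

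Both follow from a law for the duration of each step. Let $Y_j=\sum_{i<j}N_i$ and $Z_j=N-Y_j$, so that $Y_j$ never increases and $Z_j$ never decreases. Let $t_k$ be the first time $u$ at which $Z_k\geq N/2$, with $t_0=0$, and put $\delta=\ell^{2/3}$. We assume $Y_0+Z_1\leq e^\delta$ initially, and $\Lambda^{-1}\leq\gamma_j\leq\Lambda$ for the finitely many $j$ involved, with a constant $\Lambda$. The latter holds in a suitable unit of $u$, because the ratios of rates are bounded. We claim that, with probability tending to one,
\begin{align}
&\ln(1+Z_{k+1}(u))=\int_{t_k}^u\!\gamma_k+O(\delta)\quad\text{on }[t_k,t_{k+1}]~,\label{Eq_clock}\\
&Y_k=O(N/\ell)\quad\text{from }t_k+O(\delta)\text{ on}~.\label{Eq_clock2}
\end{align}
In particular, $\int_{t_k}^{t_{k+1}}\gamma_k=\ell+O(\delta)$.

To prove this, let $h(z)=\sum_{i=1}^z1/i=\ln(1+z)+O(1)$, and let $\mathcal{L}$ be the generator of the process (\ref{Eq_rate}). Then
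\begin{align}\label{Eq_drift}
N\mathcal{L}h(N_j)&=\gamma_{j-1}N_{j-1}-\gamma_j(N_{j+1}+1)\mathbf{1}_{N_j>0}~,\nonumber\\
N\mathcal{L}h(Z_j)&\leq\gamma_{j-1}N_{j-1}~,\\
N\mathcal{L}h(Y_j)&=-\gamma_{j-1}(N_j+1)N_{j-1}/Y_j~,\nonumber
\end{align}
where the last drift is zero if $Y_j=0$. Each of the three quantities differs from its integrated drift by a martingale whose variance grows at a rate of at most $2\Lambda$. By Doob's inequality, these martingales stay below $\delta$ for a time $O(\ell)$ with probability $1-O(\ell^{-1/3})$. On this event we argue by induction, assuming $Z_{k+1}\leq e^{O(\delta)}$ and $Y_{k-1}=O(N/\ell)$ at $t_k$.

Let $t'$ be the time at which $Z_{k+1}$ reaches $N/\ell$. The second line of Eq.~(\ref{Eq_drift}) gives $t'-t_k\geq(\ell-O(\delta))/\Lambda$, and before $t'$ we have $N_k\geq N/3$. As long as $Y_k\geq2Y_{k-1}(t_k)+N/\ell$, the third line makes $h(Y_k)$ fall at a rate of at least $1/(6\Lambda)$. This proves Eq.~(\ref{Eq_clock2}), and hence $\int_{t_k}^u\gamma_kN_k/N=\int_{t_k}^u\gamma_k-O(\delta)$ up to $t'$. The loss term of $h(N_{k+1})$ integrates to $O(1)$ in this period. The first two lines then bound $Z_{k+1}\geq N_{k+1}$ from both sides and give Eq.~(\ref{Eq_clock}) up to $t'$. The second line also gives $Z_{k+2}(t')\leq e^{O(\delta)}$.

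Between $t'$ and $t_{k+1}$ we still have $N_k\geq N/3$, while $Z_{k+2}\leq e^{O(\delta)+\Lambda(u-t')}$. So $h(N_{k+1})$ rises at a rate of at least $1/(4\Lambda)$, starting only $O(\ln\ell)$ below its maximum. Therefore $t_{k+1}-t'=O(\delta)$ and $Z_{k+2}(t_{k+1})\leq e^{O(\delta)}$, which closes the induction.

For (B), we give each channel a clock
\begin{equation}
\tau(u)=k+\int_{t_k}^u\gamma_k\Big/\int_{t_k}^{t_{k+1}}\gamma_k\quad\text{on }[t_k,t_{k+1}]~.
\end{equation}
By Eqs.~(\ref{Eq_clock}) and (\ref{Eq_clock2}), the fraction of atoms at $k$ tends to one if $\tau$ lies inside $(k,k+1)$, and to zero if it lies outside $[k,k+1]$, in both cases by a fixed margin. It suffices to follow the clocks until $\tau_+=m+2$ or $\tau_-=n+2$, since the atoms never move back. In $Q_{jl}$ the path $(\tau_+,\tau_-)$ has the slope $(1+o(1))\gamma^-_l/\gamma^+_j$. It cannot cross the broken lines of extremal slope, and these depend continuously on the slopes. The path therefore stays within $o(1)$ of $\mathcal{A}$, which proves the negative statement.

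Conversely, the paths with slopes $r_{jl}^\lambda$, $-1\leq\lambda\leq1$, fill $\mathcal{A}$ by continuity in $\lambda$, and each slope is realized by one detuning. We choose a path ending inside $Q_{mn}$ and switch the detuning at the times predicted by $d\tau/du=\gamma_k/\ell$. By induction on $k$, the actual $t_k$ deviate from the predicted ones by $O(\delta)$, so $F\to1$.

Finally, any cell meeting the line $\omega_+\tau_+=\omega_-\tau_-$ has $|(2j+1)\omega_+-(2l+1)\omega_-|\leq\omega_{rec}$. The slope of this line is $\omega_+/\omega_-=R(\tan\alpha)$. If $2\kappa\tan\alpha>\omega_{rec}$, all these cells have $r_{jl}>\omega_+/\omega_-$, and no path can pass below the line. This gives the forbidden wedge. Its origin is simple: near the line both channels emit at almost the same frequency, and the cavity cannot tell them apart.

For (C), suppose $\gamma_m\geq r\gamma_{m-1}$ at all times. Before $t_m$ and after $t_{m+1}$, at least half of the atoms miss the target. In between, put $A=\int_{t_m}^u\gamma_{m-1}$. Equations (\ref{Eq_drift}) and (\ref{Eq_clock}) give
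\begin{align}
\ln(1+Y_m)&\geq\ell-A-O(\delta)~,\nonumber\\
\ln(1+Z_{m+1})&\geq rA-O(\delta)~.
\end{align}
The larger of the two is at least $\ell r/(1+r)-O(\delta)$. Neighboring transitions are $2\omega$ apart, so $r=R(\omega/\kappa)$ applies to any spectrum. The value for pulses is derived below.

To leave the region $\mathcal{A}$, one channel must escape the averaging that led to Eq.~(\ref{Eq_rate}). We use instantaneous pulses at multiples of $T=\pi/\omega$, where $\omega$ belongs to the channel we want to hold. At these times Eq.~(\ref{Eq_B}) gives $B(kT)=(-1)^kB$. Since $B$ and $B^\dagger$ are functions of the positions, all terms in Eq.~(\ref{Eq_G}) commute, and time ordering becomes irrelevant. For any pulse strength, the whole train acts as $e^{\mathcal{G}}$ with
\begin{equation}\label{Eq_lock}
\mathcal{G}\rho=C[B\rho,B^\dagger]+\text{h.c.}
\end{equation}
The number $C$ is the integral in Eq.~(\ref{Eq_G}) with the signs $(-1)^{k-k'}$ in place of the operators, summed over packets. Equal pulse times have weight $1/2$. We say that the channel is \emph{locked}, and write $c=2|C|$ and $\theta=2\,\text{Re}\,C\geq0$.

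A locked channel has no exponential gain. Let $W_0$ and $W$ be the means of $\hat W=N-N_m$ before and after the train, for any $m$ and any initial state. Then
\begin{equation}\label{Eq_hold}
W+1\leq(1+3cN)^2(W_0+1)~.
\end{equation}
To see this, follow $e^{\lambda\mathcal{G}}\rho$ for $0\leq\lambda\leq1$ and write $\|X\|_\rho=\langle X^\dagger X\rangle^{1/2}$. The operators $J_{m-1}$, $J_m$ and $B-J_{m-1}-J_m$ each satisfy $X^\dagger X\leq N(\hat W+1)$. For the last one, this holds because it acts only on atoms outside $m$, so that $X^\dagger X\leq\hat W^2$. As Eq.~(\ref{Eq_lock}) conserves the distribution of positions, $\|B\|_\rho$ is constant and at most $3\sqrt{N(W_0+1)}$. Using $[N_m,B]=J_{m-1}-J_m$, we find
\begin{align}
|dW/d\lambda|&\leq c\,|\langle B^\dagger[N_m,B]\rangle|\nonumber\\
&\leq2c\,\|B\|_\rho\sqrt{N(W+1)}~,
\end{align}
which integrates to Eq.~(\ref{Eq_hold}).

If the locked channel starts at rest, its momentum distribution is known exactly. The map $e^{\mathcal{G}}$ multiplies $\rho(x,x')$ by a function of the positions. Let only the first atom be displaced, with $x_1-x_1'=\xi$. The exponent is then $\theta(e^{i\xi}-1)+2i\,\text{Im}[C^*(e^{ix_1}-e^{ix_1'})\sum_{\nu>1}e^{-ix_\nu}]$. Averaging over the uniform positions gives
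\begin{equation}\label{Eq_char}
\langle e^{i\xi p}\rangle=e^{\theta(e^{i\xi}-1)}\,\mathcal{J}_0\big(2c\sin\tfrac\xi2\big)^{N-1}~,
\end{equation}
where $\mathcal{J}_0$ is the Bessel function. The first and third cumulants of $p$ are $\theta$, the second is $v=\theta+(N-1)c^2/2$, and the fourth is $v-3(N-1)c^4/8$. For $cN\lesssim1$ we have $v\lesssim1/N$, and thus $\langle p^2(p^2-1)\rangle\lesssim N^{-2}$. Consequently,
\begin{equation}\label{Eq_start}
\langle Y_0+Z_1\rangle\lesssim1~,\qquad\text{Prob}(Z_2>0)\lesssim1/N~.
\end{equation}

Meanwhile the other channel is \emph{driven}, and from now on $\omega$ refers to it. For irrational $\sin\alpha$, the ratio $\omega_+/\omega_-$ is irrational, so this channel obeys Eq.~(\ref{Eq_rate}). We take packets of $L$ pulses, $g(t)=\varepsilon\sum_ke^{-ik\phi}\delta_D(t-kT)$ with Dirac pulses $\delta_D$, repeated at a multiple of $T$. For $L\to\infty$, Eq.~(\ref{Eq_G}) yields $\Gamma_j\simeq\varepsilon^2L\,P(\phi-(2j+1)\omega T)$, where
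\begin{equation}
P(\psi)=\sum_{k=-\infty}^\infty e^{-\kappa T|k|+ik\psi}=\frac{\sinh\kappa T}{\cosh\kappa T-\cos\psi}~.
\end{equation}
The phase step $\phi$ thus replaces the detuning. The minimum $r$ of $P(\psi-2\omega T)/P(\psi)$ solves $(1-r)\cosh\kappa T=|1-re^{2i\omega T}|$, which gives
\begin{equation}
r=R\big(|\sin\omega T|/\sinh\kappa T\big)=R(\eta_\pm)~.
\end{equation}
Other amplitudes and phases on the same grid give positive superpositions of shifted functions $P$. They cannot lower $r$, which completes (C).

The train for a target $m$ consists of stages $k=0,\dots,m-1$. In stage $k$ we choose $\phi$ such that $\gamma_k=1$ and $\gamma_{k+1}=r$. All other rates are at most $\Lambda=\coth^2(\kappa T/2)$. With $\beta=r/(1+r)$ for this channel, the doses are
\begin{equation}\label{Eq_doses}
u_0=(2-\beta)\ell~,\qquad u_k=(2-2\beta)\ell\quad(k\geq1)~.
\end{equation}
One packet adds at most $\varepsilon^2L\coth(\kappa T/2)$ to $c$, and at least $N\varepsilon^2L\tanh(\kappa T/2)$ to $u$. Hence the locked channel has $cN\leq2m\Lambda\ell\lesssim1$.

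We now show that the driven channel ends with $W\lesssim N^\beta$ whenever it starts in a state satisfying Eq.~(\ref{Eq_start}). Put $d=N/\ell^2$. We say that a run \emph{fails} if initially $Z_2>0$ or $Y_0>d$, if $Z_{k+2}$ exceeds $d$ during stage $k$, or if $Y_{k+1}>d$ at the end of that stage. The initial failure probability is $\lesssim1/N$. Before failure, at most $2d$ atoms are outside $k$ and $k+1$ in stage $k$. Let $\langle\cdot\rangle'$ denote the mean in which failed runs count as zero.

To bound the overshoot in stage $k$, consider
\begin{equation}
\Pi=\prod_{j=1}^{k+2}(Z_j+1)^{a_j}~,\qquad a_j=r^{k+2-j}\leq1~.
\end{equation}
A jump into $j$ changes only $Z_j$, and multiplies $\Pi$ by at most $1+a_j/(Z_j+1)$. In any stage $i\leq k$ we therefore have
\begin{equation}
\frac{\mathcal{L}\Pi}{\Pi}\leq\sum_ja_j\gamma_{j-1}\frac{N_{j-1}}{N}\leq r^{k+1-i}+\frac{2\Lambda}{\ell^2}~.
\end{equation}
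Initially $\langle\Pi\rangle'\leq\langle Z_1+1\rangle\lesssim1$. Omit the initially failed runs and stop the others at failure or at the end of stage $k$. The mean of the stopped $\Pi$ is then
\begin{equation}
\lesssim\exp\sum_{i=0}^kr^{k+1-i}u_i=N^{\beta+a_1+\dots+a_{k+1}}~,
\end{equation}
where we used Eq.~(\ref{Eq_doses}) and $\beta=r(1-\beta)$. If $Z_{k+2}$ exceeds $d$, so do all $Z_j$ in $\Pi$, and this failure has probability $\lesssim N^{\beta-1}$. If the stage ends without failure, then $Z_j\geq N/2$ for $j\leq k+1$, which gives $\langle Z_{k+2}\rangle'\lesssim N^\beta$.

To bound the number of atoms left behind, we need the seed of each step to be large enough. For $0<a\leq1$ and $s=1-1/\ell$, define $f_a(z)=\prod_{i=1}^z(1-sa/i)$. Bernoulli's inequality and $1-x\leq e^{-x}$ give, for $0\leq z\leq N$ and large $N$,
\begin{equation}\label{Eq_fbound}
\ell^{-1}(z+1)^{-a}\leq f_a(z)\leq3(z+1)^{-a}~.
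\end{equation}
Arrivals at $j$ contribute exactly $-sa\gamma_{j-1}N_{j-1}/N$ to the relative drift of $f_a(N_j)$. Departures contribute at most $\Lambda\ell(N_{j+1}+1)/N$, which is $O(1/\ell)$ for $j\geq k+1$ before failure. A jump that raises one factor and lowers another is covered by $(1+x)(1-y)\leq1+x-y$. Thus $G=f_r(N_{k+1})f_1(N_{k+2})$ obeys $\mathcal{L}G\leq[-r+O(1/\ell)]G$ in stage $k$.

Let $\zeta_k=\langle(N_{k+1}+1)^{-1}\rangle'$ at the start of stage $k$. Equation (\ref{Eq_fbound}) and Jensen's inequality give $\zeta_{k+1}\lesssim N^r(e^{-u_k}\zeta_k)^r$. Starting from $\zeta_0\leq1$, induction yields $\zeta_{k+1}\lesssim N^{-\beta}$ and
\begin{equation}\label{Eq_seed}
e^{-u_k}\zeta_k\lesssim N^{\beta-2}\quad\text{for all }k~.
\end{equation}

Let $y$ count the atoms that were at $k$ when the stage began and have not yet left, and put $S=yf_1(N_{k+1})$. Each of these atoms leaves at the rate $(N_{k+1}+1)/N$. Their jumps contribute at most $-(N_{k+1}+sy)/N$ to the relative drift of $S$, and other arrivals at $k+1$ only lower $S$. Since $y+N_{k+1}\geq N-2d$, we obtain $\mathcal{L}S\leq[-1+O(1/\ell)]S$. At the end of the stage, before $Y_{k+1}$ is tested,
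\begin{equation}
\langle y\rangle'\lesssim N\langle S\rangle'\lesssim N^2e^{-u_k}\zeta_k\lesssim N^\beta~.
\end{equation}
Now $Y_{k+1}$ is at most $y$ plus the value of $Y_k$ at the start of the stage. By induction $\langle Y_{k+1}\rangle'\lesssim N^\beta$, and by Markov's inequality the test fails with probability $\lesssim N^{\beta-1}$. Altogether,
\begin{equation}
W\leq N\,\text{Prob(failure)}+\langle Y_m+Z_{m+1}\rangle'\lesssim N^\beta~.
\end{equation}

Result (A) follows by applying two trains. The first has the spacing $\pi/\omega_-$. It drives the $+$ channel to $m$ and leaves the $-$ channel in a state satisfying Eq.~(\ref{Eq_start}). The second has the spacing $\pi/\omega_+$ and drives the $-$ channel to $n$. By Eq.~(\ref{Eq_hold}), it raises $W_++1$ by a factor of only $O(\ell^2)$. A train is omitted if its target is zero. Equation (\ref{Eq_F}) then gives Eq.~(\ref{Eq_main}). At fixed $N$, the result depends continuously on the rates, the pulse length and the residual cavity field. Finite values of $K$, $L$, the pulse length and the dark intervals can therefore be chosen that change $W_\pm$ by less than one atom.

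In Ref.~\cite{Bux11} the parameters are $\kappa=2\pi\cdot12.7\,$kHz, $\omega_{rec}=2\pi\cdot14.5\,$kHz and $\alpha=37^\circ$. They satisfy $2\kappa\tan\alpha>\omega_{rec}$, so filtering cannot select any state with $m>4.03\,(n+1)$. Even $(2,0)$ is excluded, because $r_{00}+r_{10}\approx0.51+0.79>1$. The pulse trains reach all these states, with $b(\eta_+)\approx0.48$ and $b(\eta_-)\approx0.50$. For a very broad cavity the error still falls as $N^{-1/2}$ up to logarithms, while $\beta\to0$ for $\kappa\to0$.

These numbers are asymptotic and do not describe the measurements of Ref.~\cite{Bux11}, which were made at finite gain. There the collective cavity shift also exceeded $\kappa$, so that a larger atomic detuning would be needed for Eq.~(\ref{Eq_model}) to apply. Moreover, we take the weak-pulse limit before $N\to\infty$ and have not bounded the number of pulses required. At $37^\circ$ the ratio $\omega_-/\omega_+\approx4.02$ is close to an integer, which slows the averaging, and another angle would be preferable.

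In conclusion, the frequency resolution of a ring cavity selects only those momentum states that lie in an explicit region of the recoil lattice. Timing the pump to the atomic motion removes this restriction. A single beam can then deliver almost the whole condensate to any forward-scattered state, and the linewidth sets the exponent of the error.

The lock, Eq.~(\ref{Eq_hold}), holds at any pulse strength, so only the driven channel requires weak pulses. It remains open how fast that channel can be driven at the same error, and whether the lower exponent $b(\omega/\kappa)$ allowed by (C) can be attained for every target.

\end{document}
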